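\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\lambda}
\newcommand{\hf}{\tfrac12}
\newcommand{\Irr}{\operatorname{Irr}}

\title[Non-integral tilting characters of $G(3)$]{A short computation of the non-integral blocks and tilting characters of $G(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short solution of the irreducible character problem, treated by Chen, Cheng and Luo, for the Lie superalgebra $G(3)$ and non-integral highest weights. A sum formula for modules induced from simple $G_2$-modules yields the blocks of $\mc O$ and a recursion for the tilting characters. We solve the recursion in closed form, for all integral Weyl groups at once. The result corrects several entries of the earlier tables.
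\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{} In the BGG category $\mc O$ of a basic Lie superalgebra, knowing the irreducible characters is equivalent to knowing the Verma flags of the tilting modules. For the exceptional Lie superalgebra $G(3)$, Cheng and Wang \cite{CW18} computed these flags for integral weights. Chen, Cheng and Luo \cite{CCL} then described the blocks and the tilting characters for non-integral weights.

The argument of \cite{CCL} starts from central characters and sorts the atypical blocks into five families, according to the integral Weyl group. Two families are reduced to smaller superalgebras by twisting functors, odd reflections and parabolic induction. The other three are subdivided and treated case by case with translation functors. Typical blocks are handled through an equivalence of Gorelik.

\subsection{} The aim of this paper is a simpler proof of the main result of \cite{CCL}, the determination of the blocks and of all tilting characters of non-integral highest weight. The blocks and the typical characters are given in Theorem \ref{thm:blocks}. The atypical characters are given by one formula, Theorem \ref{thm:main}, apart from at most three weights in a block and the block of the weight $0$. These are settled in Theorems \ref{thm:exc} and \ref{thm:zero}. The equivalences of categories established in \cite{CCL} are neither used nor reproved.

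Our formulas do not agree with all of those printed in \cite{CCL}. Appendix \ref{app} gives a quick necessary condition for a tilting character and exhibits entries of those tables that violate it.

\subsection{} The idea is to deform a weight only in the direction $\delta$ orthogonal to the roots of $G_2$. We take the resulting Jantzen filtration on the module induced from an arbitrary \emph{simple} highest weight $G_2$-module. The roots of $G_2$ then drop out of the sum formula. What remains computes a tilting character recursively, one coefficient of $\delta$ at a time, and the recursion is solved by an identity in the group ring of a dihedral group. In general just one multiplicity, equal to $1$ or $2$, is left open. Tensoring with the adjoint module shows that it is $1$.

\subsection{} Deforming an induced module along the centre of a Levi subalgebra goes back to Jantzen \cite{Ja77}. For Lie superalgebras and finite-dimensional inducing modules it was carried out by Su and Zhang \cite{SZ}, who treat $G(3)$, and by Oshima and Yamazaki \cite{OY}. Sum formulas for tilting modules of algebraic groups are due to Andersen \cite{An}. Bounding a tilting character from below by the sum formula for Verma modules, and from above by tensor products, is the strategy of \cite{CW18,CCL}. The gain here is that our sum formula bounds it from both sides. Lemma \ref{lem:trans} is \cite[Lemma 3.1]{CCL}, and we include its proof. For blocks of general Kac--Moody superalgebras see \cite[Section 4]{Go20}. The first assertion of Lemma \ref{lem:odd} is well known; see \cite{Hi} for a graded version for $\mf{gl}(m|n)$.

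\subsection{} The paper is organized as follows. Section \ref{sec:pre} lists the four standard facts we use and proves the sum formula. Section \ref{sec:blocks} classifies and describes the blocks. The general character formula is proved in Section \ref{sec:main}, and the remaining weights are treated in Section \ref{sec:rest}.

\section{Preliminaries}\label{sec:pre}

\subsection{The Lie superalgebra $G(3)$}
Let $\g=G(3)$, with even part $G_2\oplus\mf{sl}(2)$, standard triangular decomposition $\g=\mf n^-\oplus\h\oplus\mf n^+$ and Weyl vector $\rho$. Let $R$ be the root system of $G_2$. Then $\h^*$ is the orthogonal sum of $\C\delta$ and the span of $R$. We have $(\delta,\delta)=-2$, and the short and long roots in $R$ have squared lengths $2$ and $6$. The short roots form a chain $\eta_1<\dots<\eta_6$, of which the first three are negative. In the notation of \cite{CCL} they are $\epsilon_3,-\epsilon_2,-\epsilon_1,\epsilon_1,\epsilon_2,-\epsilon_3$. The positive roots of $\g$ are
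\[
R^+\cup\{2\delta\}\quad\text{(even)},\qquad \delta\ \text{ and }\ \beta_i:=\delta+\eta_i\ \ (1\le i\le6)\quad\text{(odd)}.
\]
The $\beta_i$ are isotropic. We write $s_\gamma$ for the reflection in $\gamma$, and put $s_0=s_{2\delta}$ and $\N=\{0,1,2,\dots\}$.

\subsection{Weights, levels and lines}
Write $\la=d(\la)\delta+\bar\la$ with $\bar\la$ in the span of $R$. We call $d(\la)$ the \emph{level} of $\la$. Levels in one coset of $\Z$ are ordered in the obvious way. Put
\[
A(\la)=\{\beta_i\mid(\la,\beta_i)=0\}=\{\beta_i\mid(\la,\eta_i)=2d(\la)\}.
\]
The weight $\la$ is \emph{typical} if $A(\la)=\emptyset$, and \emph{atypical} otherwise. A \emph{line} is a set $\la+\Z\beta$ with $\beta\in A(\la)$. Thus the lines through a weight $\mu$ correspond to the elements of $A(\mu)$.

Let $R_\la=\{\gamma\in R\mid\langle\la,\gamma^\vee\rangle\in\Z\}$, and let $H=H_\la$ be its Weyl group. Both depend only on $\la$ modulo the root lattice. The integral Weyl group $W_\la$ is $\langle s_0\rangle\times H$ if $d(\la)\in\hf+\Z$, and is $H$ otherwise. The weight $\la$ is \emph{integral} if $R_\la=R$ and $d(\la)\in\hf+\Z$.

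The positive system $R_\la\cap R^+$ makes $H$ a Coxeter group of rank at most two, with length function $l$. In its Bruhat order, $h<w$ if and only if $l(h)<l(w)$. For a weight $\mu$ put
\[
l(\mu)=\#\{\gamma\in R_\mu\cap R^+\mid\langle\mu,\gamma^\vee\rangle>0\}.
\]
The orbit $H\la$ has a unique \emph{antidominant} element $a$, that is, one with $l(a)=0$. Its stabilizer is generated by simple reflections, and $l(ha)$ is the least length of an element of $H$ taking $a$ to $ha$.

\subsection{BGG category $\mc O$}
Let $M_\la$, $L_\la$ and $T_\la$ be the Verma, simple and indecomposable tilting modules of highest weight $\la-\rho$, taken up to parity. Let $\Irr\mc O_\la$ be the set of $\mu$ such that $L_\mu$ lies in the block of $L_\la$. In formulas a module stands for its character, and the Weyl group acts on combinations of Verma characters by $hM_\mu=M_{h\mu}$. If $X=\sum x_\mu M_\mu$, then $X[k]$ denotes the sum of its terms with $d(\mu)=k$. We shall use the basis
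\[
C_\mu=M_\mu+\sum_{\nu\in H_\mu\mu,\ l(\nu)<l(\mu)}M_\nu .
\]
Let $\mf l=G_2+\h$, and let $M^{\mf l}_\mu$ and $L^{\mf l}_\mu$ be its Verma and simple modules of highest weight $\mu-\rho$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] \emph{Soergel duality and BGG reciprocity} \cite{So,Br,CCC}. The module $T_\la$ has a finite Verma flag, and $(T_\la:M_\mu)=[M_{-\mu}:L_{-\la}]$. The sets $\Irr\mc O_\la$ are the classes of the equivalence relation generated by $[M_\mu:L_\nu]\ne0$. The module $\g\otimes T_\la$ is a finite direct sum of modules $T_\mu$.

\item[(F2)] \emph{Multiplicities in rank two} (see \cite[Chapters 7 and 8]{Hu}; dihedral Kazhdan--Lusztig polynomials are trivial). The multiplicity $[M^{\mf l}_\nu:L^{\mf l}_\mu]$ is $1$ if $M_\mu$ occurs in $C_\nu$, and is $0$ otherwise. Since $l(\mu)+l(-\mu)$ is constant on an orbit, $[M^{\mf l}_{-\nu}:L^{\mf l}_{-\mu}]$ is the coefficient of $M_\nu$ in $C_\mu$.

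\item[(F3)] \emph{The Shapovalov determinant} \cite{Go04}, \cite[Chapter 10]{Mu}. Put $p(\xi)=\dim U(\mf n^-)_{-\xi}$ and $p_i(\xi)=\sum_{j\ge1}(-1)^{j-1}p(\xi-j\beta_i)$. Up to a nonzero constant, the determinant on the weight space $\mu-\rho-\xi$ of $M_\mu$ is
\[
\prod_{\gamma\in R^+,\,n\ge1}(\langle\mu,\gamma^\vee\rangle-n)^{p(\xi-n\gamma)}
\prod_{n\ge1\text{ odd}}(2d(\mu)-n)^{p(\xi-n\delta)}
\prod_{i=1}^6(\mu,\beta_i)^{p_i(\xi)} .
\]
For $M^{\mf l}_\mu$ it is the first product, with $p$ replaced by the partition function of $G_2$.

\item[(F4)] \emph{Odd reflections} \cite[Section 1.4]{CW12}. The odd reflection in an isotropic simple root $\beta$ changes the $\rho$-shifted highest weight $\mu$ of a simple module to $\mu+\beta$ if $(\mu,\beta)=0$, and leaves it unchanged otherwise. Verma modules for the two Borel subalgebras with the same $\rho$-shifted highest weight have the same character. Reflecting successively in $\beta_1,\beta_2,\beta_3$ gives a Borel subalgebra $\mf b'$ for which $\delta$ is a simple root.
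\end{enumerate}

\subsection{A sum formula}
Define a linear operator $J$ by
\begin{equation}\label{eq:J}
JM_\mu=\sum_{\beta\in A(\mu)}\ \sum_{j\ge1}(-1)^{j-1}M_{\mu-j\beta}
+\begin{cases}M_{s_0\mu}&\text{if }d(\mu)\in\hf+\N,\\0&\text{otherwise.}\end{cases}
\end{equation}
We call the last summand the \emph{$s_0$-term}. The rest of $JX$ can be computed line by line. If the terms of $X$ on a line of direction $\beta$ are $\sum_\nu y_\nu(M_{\nu+\beta}+M_\nu)$, then that line contributes $\sum_\nu y_\nu M_\nu$. Note that $(JX)[k]$ depends only on the levels of $X$ above $k$.

\begin{prop}\label{prop:sum}
Let $\la\in\h^*$. There are $m_\mu,n_\mu\in\N$, indexed by the weights of level below $d(\la)$, such that
\[
T_\la=C_\la+\sum_\mu m_\mu C_\mu,\qquad JT_\la=\sum_\mu n_\mu C_\mu,\qquad \min(1,n_\mu)\le m_\mu\le n_\mu .
\]
\end{prop}

\begin{proof}
Write $\g=\mf u^-\oplus\mf l\oplus\mf u$ according to the sign of the level. For $N$ in the category $\mc O$ of $\mf l$, let $K(N)=U(\mf u^-)\otimes N$ be the $\g$-module induced from $\mf l\oplus\mf u$. Let $\pi:K(N)\to N$ be the projection with kernel $\mf u^-K(N)$. Choose bases $(u_b)$ of $U(\mf u)$ and $(u_b^-)$ of $U(\mf u^-)$ such that $u_b$ and $u_b^-$ have opposite weights, and put
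\[
\phi_N:K(N)\to K(N),\qquad x\mapsto\sum_b u_b^-\otimes\pi(u_bx).
\]
This linear map preserves weights and is natural in $N$. Twisting $N$ by the character $t\delta$ of $\mf l$ gives a map $\phi_N(t)$ of the same space, polynomial in $t$. Let $D(N)$ be the formal character whose coefficients are the orders of vanishing at $t=0$ of $\det\phi_N(t)$ on the weight spaces.

Let $N=M^{\mf l}_\mu$. In PBW bases, the Shapovalov matrix of $M_\mu=K(N)$ is $(1\otimes S)\phi_N$, where $S$ is the Shapovalov matrix of $N$. Since $U(\mf n^-)=U(\mf u^-)\otimes U(\mf n^-\cap\mf l)$, the determinant of $1\otimes S$ is exactly the first product in (F3). Cancelling this polynomial in $\mu$, we find that $\det\phi_N$ is the product of the other two. Each of their linear factors is nonconstant in the direction $\delta$. Hence
\[
D(M^{\mf l}_\mu)=JM_\mu .
\]
By naturality, a submodule of $N$ makes $\phi_N(t)$ block triangular. So $D$ is additive on short exact sequences. For $K_\mu:=K(L^{\mf l}_\mu)$ it follows that $D(L^{\mf l}_\mu)$ has finite coefficients and equals $JK_\mu$.

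Let $K_\mu^i$ consist of the values at $t=0$ of those $x\in K_\mu\otimes\C[t]$ for which $t^i$ divides $\phi(t)x$. This condition says that $t^i$ divides every element of $\pi(U(\g)x)$ in the twisted module, so $K_\mu^i$ is a submodule. In particular $K_\mu^1$ is the largest submodule contained in $\ker\pi$, and $K_\mu/K^1_\mu=L_\mu$. The Smith normal form of $\phi(t)$ on each weight space gives
\[
\sum_{i\ge1}K_\mu^i=D(L^{\mf l}_\mu)=JK_\mu .
\]

Now put $m_\mu=[K_{-\mu}:L_{-\la}]$ and $n_\mu=\sum_{i\ge1}[K^i_{-\mu}:L_{-\la}]$. Then $m_\la=1$ and $n_\la=0$. For $\mu\neq\la$ we have $m_\mu=[K^1_{-\mu}:L_{-\la}]$. This gives the inequalities, and shows that $m_\mu=n_\mu=0$ unless $d(\mu)<d(\la)$. By (F1),
\[
(T_\la:M_\nu)=[M_{-\nu}:L_{-\la}]=\sum_\mu[M^{\mf l}_{-\nu}:L^{\mf l}_{-\mu}]\,m_\mu .
\]
By \eqref{eq:J}, the coefficient of $M_\nu$ in $JM_\mu$ equals that of $M_{-\mu}$ in $JM_{-\nu}$. So the coefficient of $M_\nu$ in $JT_\la$ is
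\[
[JM_{-\nu}:L_{-\la}]=\sum_\mu[M^{\mf l}_{-\nu}:L^{\mf l}_{-\mu}]\,n_\mu .
\]
Both expansions now follow from (F2).
\end{proof}

Descending induction on the level gives the following criterion.

\begin{cor}\label{cor:test}
Let $X=C_\la+\sum_{\mu\in E}C_\mu$, where $E$ is a finite set of weights of level below $d(\la)$. Suppose that $JX=\sum_{\mu\in E}r_\mu C_\mu$ with all $r_\mu\ge1$, and that $m_\mu\le1$ whenever $r_\mu>1$. Then $T_\la=X$. In particular, this holds if $JX=X-C_\la$.
\end{cor}

\section{Classification of blocks}\label{sec:blocks}

\subsection{Block decomposition}

\begin{lem}\label{lem:trans}
The stabilizer of $\mu$ in $H_\mu$ acts transitively on $A(\mu)$.
\end{lem}

\begin{proof}
The difference of two distinct short roots $\eta,\eta'$ is a multiple of a root $\gamma$, and $s_\gamma$ exchanges them. If $\delta+\eta$ and $\delta+\eta'$ lie in $A(\mu)$, then $(\mu,\gamma)=0$. So $s_\gamma$ lies in $H_\mu$ and fixes $\mu$.
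\end{proof}

\begin{thm}\label{thm:blocks}
Let $\la\in\h^*$.
\begin{enumerate}
\item If $\la$ is typical, then $\Irr\mc O_\la=W_\la\la$. Moreover $T_\la=C_\la+C_{s_0\la}$ if $d(\la)\in\hf+\N$, and $T_\la=C_\la$ otherwise.
\item If $\alpha\in A(\la)$, then $\Irr\mc O_\la=W_\la(\la+\Z\alpha)=H_\la(\la+\Z\alpha)$.
\end{enumerate}
\end{thm}

\begin{proof}
The characters in (1) follow at once from Corollary \ref{cor:test}.

Put $B(\la)=W_\la\la$ in case (1), and $B(\la)=H_\la(\la+\Z\alpha)$ in case (2). By Lemma \ref{lem:trans}, every line meeting $B(\la)$ is an $H_\la$-conjugate of $\la+\Z\alpha$. If $\delta+\eta\in A(\mu)$ and $d(\mu)\in\hf+\Z$, then $\eta\in R_\mu$ and
\[
s_0\mu=s_\eta\bigl(\mu-2d(\mu)(\delta+\eta)\bigr).
\]
So $B(\la)$ is $W_\la$-stable. The sets $B(\la)$ partition $\h^*$, and $B(-\la)=-B(\la)$. If $X$ is supported on $B(\la)$, then so is $JX$. Proposition \ref{prop:sum} therefore shows, level by level, that $T_\la$ is supported on $B(\la)$. By (F1), each $B(\la)$ is a union of blocks.

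Conversely, each level of $B(\la)$ is one $H_\la$-orbit. All its members occur in $T_\mu$, where $\mu$ is the member with $l(\mu)$ largest. In case (1), if there are two levels, they are linked by the character formula. In case (2), $(JT_\mu)[d(\mu)-1]=(JC_\mu)[d(\mu)-1]\ne0$, so $T_\mu[d(\mu)-1]\ne0$ and consecutive levels are linked. By (F1), $-B(\la)$ is a single block, for every $\la$.
\end{proof}

\subsection{Description of non-integral blocks}\label{sec:desc}
Fix a non-integral atypical block $B=H(\la+\Z\alpha)$ with $0\notin B$, and write $\alpha=\delta+\eta$. The value $(\mu,\mu)$ is constant on $B$, and $\bar\mu\ne0$ for all $\mu\in B$. We shall use that
\begin{equation}\label{eq:step}
\langle\eta,\gamma^\vee\rangle\in\{0,\pm1\}\qquad\text{for }\gamma\in R\setminus\{\pm\eta\}.
\end{equation}

The line $\la+\Z\alpha$ lies in a wall $\gamma^\perp$ only if $\gamma\perp\eta$ and $\la=d(\la)\alpha$. In that case $d(\la)\notin\Z$, so $R_\la\subseteq\{\pm\eta,\pm\gamma\}$ by \eqref{eq:step}, and $s_\gamma$ fixes $B$ pointwise. We then delete $\pm\gamma$ from $R_\la$ and the factor $\langle s_\gamma\rangle$ from $H$. This changes neither $B$ nor any $C_\mu$. With this convention, no line in $B$ lies in a wall of $H$.

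Let $a_k$ be the antidominant weight of level $k$ in $B$. As $\bar a_k\neq0$, it lies on at most one wall. Its stabilizer is therefore $\{1,\sigma_k\}$, where $\sigma_k$ is $1$ or a simple reflection. Call the level $k$ \emph{regular} if $\sigma_k=1$, and \emph{singular} otherwise. A line meets each wall at most once, so only finitely many levels are singular.

\begin{lem}\label{lem:lines}
For $k\ne-\hf$, the weights $a_{k+1}$ and $a_k$ lie on a line $\Lambda_k$. The lines in $B$ are the $h\Lambda_k$ with $h\in H$, and these are distinct. For $k\ne\pm\hf$ we have $\Lambda_{k-1}=\sigma_k\Lambda_k$.
\end{lem}

\begin{proof}
Consider the points of levels $k+1$ and $k$ on $\la+\Z\alpha$. Their pairings with a coroot of $R_\la$ are integers, not both zero. By \eqref{eq:step} these integers differ by at most $1$, unless they are $\pm(2k+2,2k)$. As $k\ne-\hf$, they never have strictly opposite signs. So the midpoint lies on no wall, and the element of $H$ making it antidominant makes both points antidominant. This gives $\Lambda_k$. An element of $H$ preserving the line fixes the midpoint, and hence is trivial.

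By Lemma \ref{lem:trans}, $\Lambda_{k-1}$ is $\Lambda_k$ or $\sigma_k\Lambda_k$. If $\sigma_k\ne1$, then $\Lambda_k$ crosses a wall at $a_k$, so it does not contain $a_{k-1}$.
\end{proof}

\begin{lem}\label{lem:half}
Suppose that $n/2$ is a singular level of $B$, where $n$ is an odd integer. Then $R_\la$ is the set of short roots, $3\nmid n$, and the only singular levels are $\pm n/2$. For $\mu\in B$ of level $n/2$ we have $A(\mu)=\{\delta+\eta',\delta+\eta''\}$, where $(\eta',\eta'')=1$ and $\bar\mu=\frac n3(\eta'+\eta'')$.
\end{lem}

\begin{proof}
Exactly two lines pass through $\mu$, so $(\mu,\eta')=(\mu,\eta'')=n$ for two distinct short roots. These lie in $R_\la$ and are not opposite, so $R_\la$ contains all short roots. If it also contained a long root it would equal $R$, and $\la$ would be integral. The root $\eta'-\eta''$ is orthogonal to $\mu$, so it is short. Hence $(\eta',\eta'')=1$ and $\bar\mu=\frac n3(\eta'+\eta'')$. The long root $\eta'+\eta''$ is not in $R_\la$, so $3\nmid n$. Finally $(\mu,\mu)=n^2/6$ determines $n$ up to sign.
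\end{proof}

For $w\in H$ put $c_w=\sum_{h\le w}h\in\Z H$. If $l(w)\ge2$ and $w$ is not the longest element, let $w'$ be obtained by deleting the last letter of the unique reduced word of $w$. \emph{Terms involving $w'$ are omitted when $l(w)\le1$.}

\begin{lem}\label{lem:dih}
Let $s\in H$ be a simple reflection. If $ws<w$, then $c_ws=c_w$. If $ws>w$, then $c_w(1+s)=c_{ws}+c_{w'}$.
\end{lem}

\begin{proof}
Number the cosets $h\langle s\rangle$ so that coset $j$ consists of elements of lengths $j$ and $j+1$. If $ws<w$, the interval $\{h\le w\}$ is the union of the cosets $0,\dots,l(w)-1$. If $ws>w$, it contains the cosets $0,\dots,l(w)-2$, and one element from each of the cosets $l(w)-1$ and $l(w)$.
\end{proof}

Consequently
\begin{equation}\label{eq:push}
c_wM_{a_k}=\begin{cases}
C_{wa_k}&\text{if }\sigma_k=1,\\
2C_{wa_k}&\text{if }w\sigma_k<w,\\
C_{wa_k}+C_{w'a_k}&\text{if }w\sigma_k>w.
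\end{cases}
\end{equation}
For $X$ supported on level $k$ of $B$, put $X^\uparrow=\sum_{h\in H}(X:M_{ha_k})\,h$. Then
\begin{equation}\label{eq:lift}
C_{wa_k}^\uparrow=c_w\quad\text{if }w\sigma_k\le w,\qquad
(c_wM_{a_k})^\uparrow=c_w(1+\sigma_k)\quad\text{if }\sigma_k\ne1 .
\end{equation}

\section{The general character formula}\label{sec:main}

\subsection{Tilting characters}
Let $B$ be as in Section \ref{sec:desc}, and let $\la\in B$ have level $d$. There is a unique $w\in H$ with $\la=wa_d$ and $w\sigma_d\le w$. Let $e$ be the highest level below $d$ such that $w\sigma_e\le w$, and put
\[
X_\la=C_{wa_d}+\sum_{e<k<d}\bigl(C_{wa_k}+C_{w'a_k}\bigr)+C_{wa_e}.
\]
For instance, $X_\la=C_{wa_d}+C_{wa_{d-1}}$ whenever the level $d-1$ is regular. If $d\in\hf+\N$, let $X_\la^+$ be the sum of the terms of $X_\la$ of positive level. Call $\la$ \emph{exceptional} if one of the following holds:
\begin{enumerate}
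\item[(E1)] $d=\hf$ and $A(\la)$ contains $\beta_1$, $\beta_2$ or $\beta_3$;
\item[(E2)] $\la=a_{3/2}$ and the level $\hf$ is singular.
\end{enumerate}

\begin{thm}\label{thm:main}
Let $\la$ be atypical and non-integral, with $0\notin\Irr\mc O_\la$.
\begin{enumerate}
\item If $d(\la)\notin\hf+\N$, then $T_\la=X_\la$.
\item If $d(\la)\in\hf+\N$ and $\la$ is not exceptional, then $T_\la=(1+s_0)X_\la^+$.
\end{enumerate}
\end{thm}

The proof needs two lemmas, which hold in every block.

\begin{lem}\label{lem:low}
If $d(\mu)\notin\hf+\Z$, then $C_\mu$ is the part of lowest level of some $T_\nu$.
\end{lem}

\begin{proof}
For large $r\in\N$ the weight $\mu+2r\delta$ is typical, so $T_{\mu+2r\delta}=C_{\mu+2r\delta}$. The lowest level of $\g$ is the root space of $-2\delta$. Hence the lowest part of $\g^{\otimes r}\otimes T_{\mu+2r\delta}$ is $C_\mu$. Its indecomposable summands have nonnegative coefficients in the basis $(C_\nu)$, so one of them has lowest part $C_\mu$.
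\end{proof}

Define $\la^\sharp$ by starting from $\la$ and, for $i=1,2,3$ in turn, subtracting $\beta_i$ if the current weight is orthogonal to $\beta_i$.

\begin{lem}\label{lem:odd}
We have $(T_\la:M_{\la^\sharp})=1$. If $d(\la^\sharp)\in\hf+\N$, then $s_0T_\la=T_\la$.
\end{lem}

\begin{proof}
By (F4), the shifted $\mf b'$-highest weight of $L_{-\la}$ is $-\la^\sharp$, and the $\mf b'$-Verma module $M'_\mu$ has the same character as $M_\mu$. Together with (F1), this proves the first claim.

Let $d(\mu)\in\hf+\N$, let $v\in M'_\mu$ be a highest weight vector, and let $f$ span $\g_{-\delta}$. Since $\delta$ is simple for $\mf b'$, the usual $\mf{osp}(1|2)$ computation shows that $f^{2d(\mu)}v$ is singular. By PBW it generates a copy of $M'_{s_0\mu}$, and $f$ is locally nilpotent on the quotient. So the shifted $\mf b'$-highest weight of each composition factor of the quotient has level in $\hf+\N$. If $d(\la^\sharp)\in\hf+\N$, then $L_{-\la}$ is not such a factor, and $[M_\mu:L_{-\la}]=[M_{s_0\mu}:L_{-\la}]$. Now apply (F1).
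\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Put $T=T_\la$. If $d\notin\hf+\Z$, let $I=d+\Z$. Otherwise let $I$ consist of the elements of $\hf+\Z$ having the same sign as $d$. The $s_0$-term of $JT$ has no part in the levels of $I$. In Steps 1--3 we show that $T[k]=X_\la[k]$ for all $k\in I$, which proves (1).

\subsubsection*{Step 1: the recursion}
For $k\in I$ with $k<d$, define
\[
F_k=\sum_{h\in H}\ \sum_{j\ge1}(-1)^{j-1}\,(T:M_{h\Lambda_k(k+j)})\,h\ \in\Z H,
\]
where $\Lambda_k(i)$ is the point of level $i$ on $\Lambda_k$. By \eqref{eq:J} and Lemma \ref{lem:lines},
\[
(JT)[k]=F_kM_{a_k},\qquad F_{d-1}=C_\la^\uparrow=c_w,\qquad F_{k-1}=T[k]^\uparrow-F_k\sigma_k,
\]
as long as the indices lie in $I$.

Suppose that $F_k=c_w$ and $k>e$, so that $w\sigma_k>w$. By \eqref{eq:push}, $(JT)[k]=C_{wa_k}+C_{w'a_k}$ is multiplicity free in the basis $(C_\nu)$. Proposition \ref{prop:sum} forces $T[k]=(JT)[k]$. Then \eqref{eq:lift} gives
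\[
F_{k-1}=c_w(1+\sigma_k)-c_w\sigma_k=c_w .
\]
Thus $T$ and $X_\la$ agree in all levels of $I$ above $e$, and we may assume that $e\in I$. Now $F_e=c_w$, so \eqref{eq:push}, \eqref{eq:lift} and Proposition \ref{prop:sum} give
\[
T[e]=m\,C_{wa_e},\qquad F_{e-1}=(m-1)c_w\quad(\text{if }e-1\in I).
\]
Here $m\in\{1,2\}$, and $m=1$ if $e$ is regular. If $m=1$, the recursion shows that $T$ vanishes in all lower levels of $I$. It remains to exclude $m=2$.

\subsubsection*{Step 2: the case $d\notin\hf+\Z$}
Suppose that $m=2$ for some $\la\in B$. There are finitely many singular levels, so we may choose such a $\la$ with $e$ highest. By Lemma \ref{lem:low}, there is $\nu\in B$ such that $T_\nu$ has lowest part $C_{wa_e}$. Let $w_\nu,e_\nu,m_\nu$ be the data $w,e,m$ attached to $\nu$.

Since $T_\nu[e_\nu]\ne0$, we have $e_\nu\ge e$. If $e_\nu>e$, then $m_\nu=1$ by the choice of $\la$, and Step 1 gives $T_\nu[e]=0$, which is false. So $e_\nu=e$ and $m_\nu C_{w_\nu a_e}=C_{wa_e}$. Hence $m_\nu=1$. Also $w_\nu=w$, because both are the longest element of the same coset of $\langle\sigma_e\rangle$. Finally, $d(\nu)$ and $d$ both equal the lowest level $k>e$ with $w\sigma_k\le w$. Thus $\nu=\la$ and $m=1$, a contradiction.

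\subsubsection*{Step 3: the case $d\in\hf+\Z$}
Let $e\in I$ be singular, and put $n=2e$ and $\mu=wa_e$. Since $e<d$ have the same sign, $n\neq-1$. By Lemma \ref{lem:half}, $n$ is prime to $6$ and the level $e+1$ is regular. Hence $d=e+1$.

The pairings of $\mu$ with the short roots are $0$ and $\pm n$, so $\mu+2\delta$ is typical. Its level has the same sign as $e$. Consider $Y=\g\otimes T_{\mu+2\delta}$. By Theorem \ref{thm:blocks}(1), its Verma factors of level at least $e$ are the $M_{\nu+j\delta+\xi}$, where $M_\nu$ occurs in $C_\mu$ and $(j-2)\delta+\xi$ runs over the weights of $\g$, with $\xi\in R\cup\{0\}$. If $\nu+j\delta+\xi\in B$, it has the same squared length as $\nu$, that is,
\begin{equation}\label{eq:cas}
nj+j^2=(\nu,\xi)+\hf(\xi,\xi).
\end{equation}
Here $(\nu,\xi)\in\{0,\pm n,\pm2n\}$ by Lemma \ref{lem:half}. The number $\hf(\xi,\xi)$ is $0$ for $j=0,4$, lies in $\{0,1\}$ for $j=1,3$, and lies in $\{0,1,3\}$ for $j=2$.

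If $j\ge2$, then \eqref{eq:cas} shows that $n$ divides one of $1,3,4,8,9,16$. So $n=1$. But then the left side is at least $6$ and the right side is at most $5$, which is impossible. If $j=1$, then \eqref{eq:cas} says that $\delta+\xi\in A(\nu)$, and all such weights do lie in $B$.

So the component of $Y$ in the block $B$ has no level above $e+1$. Its part of level $e+1$ is $C_\mu^\uparrow M_{a_{e+1}}=C_\la$, and its part of level $e$ is $C_\mu$. Therefore $T_\la$ is a summand of $Y$, and $m=1$.

\subsubsection*{Step 4: symmetry}
Let $d\in\hf+\N$. By Steps 1--3 and Lemma \ref{lem:odd}, part (2) follows once we show that $\la$ is exceptional if $d(\la^\sharp)<0$. In that case the passage from $\la$ to $\la^\sharp$ subtracts some $\beta_j$, $j\le3$, from a weight $\mu$ of level $\hf$. If $\mu=\la$, then (E1) holds.

Otherwise $\mu$ was reached by subtracting $\beta_i$ with $i<j$, so the level $\hf$ is singular. Lemma \ref{lem:half} gives $(\eta_i,\eta_j)=1$. As $(\eta_2,\eta_3)=-1$, we have $i=1$, and hence $\la=\mu+\beta_1$. The pairings of $\la$ with the three positive short roots $-\eta_1,-\eta_j,\eta_j-\eta_1$ are $-3,-2,-1$. So $\la=a_{3/2}$, and (E2) holds. \qed

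\section{Character formulas in the remaining cases}\label{sec:rest}

\subsection{Exceptional weights}
Let $B$ be as in Section \ref{sec:desc}, with levels in $\hf+\Z$.

Suppose first that the level $\hf$ is regular, and write $A(a_{1/2})=\{\delta+\eta\}$. The regular antidominant weight $a_{1/2}$ has pairing $-1$ with $-\eta^\vee$, so $-\eta$ is a simple root of $R_\la$. Put $s=s_\eta$. The weight $wa_{1/2}$ is exceptional exactly when $w\eta$ is negative, that is, when $ws>w$.

Suppose next that the level $\hf$ is singular. By Lemma \ref{lem:half}, it consists of three weights $\hf\delta+x_i$, $i=0,1,2$, and the differences $x_i-x_j$ are the short roots. Number them so that $x_i-x_j$ is positive for $i>j$. The six lines in $B$ are indexed by the pairs $(i,j)$ with $i\ne j$. The line $(i,j)$ has direction $\delta+x_i-x_j$ and passes successively through
\begin{gather*}
u_{ij}=\tfrac32\delta+2x_i-x_j,\qquad p_i=\hf\delta+x_i,\qquad q_j=-\hf\delta+x_j,\\
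v_{ji}=-\tfrac32\delta+2x_j-x_i,\qquad z_{ji}=-\tfrac52\delta+3x_j-2x_i .
\end{gather*}
We have $l(p_i)=l(q_i)=i$. For $ij=02,01,12,10,21,20$, the common value of $l(u_{ij})$, $l(v_{ij})$ and $l(z_{ij})$ is $0,1,1,2,2,3$, respectively. The exceptional weights are $p_0$, $p_1$ and $u_{02}$.

\begin{thm}\label{thm:exc}
The exceptional tilting characters are as follows.
\begin{enumerate}
\item If the level $\hf$ is regular and $ws>w$, then
\[
T_{wa_{1/2}}=C_{wa_{1/2}}+C_{wsa_{-1/2}}+C_{w'a_{-1/2}}+C_{wa_{-3/2}} .
\]
\item If the level $\hf$ is singular, then
\begin{align*}
T_{p_0}&=C_{p_0}+C_{q_2}+C_{v_{21}},\qquad\qquad T_{p_1}=C_{p_1}+C_{q_2}+C_{v_{12}},\\
T_{u_{02}}&=C_{u_{02}}+C_{p_0}+C_{q_1}+C_{v_{01}}+C_{v_{12}}+C_{z_{02}} .
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
In each case let $X$ be the right side. We apply Corollary \ref{cor:test}.

(1) We have $a_{-1/2}=s_0a_{1/2}$, so the level $-\hf$ is regular. So is the level $-\frac32$, by Lemma \ref{lem:half}. By Lemma \ref{lem:dih},
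\[
X=c_w(M_{a_{1/2}}+M_{sa_{-1/2}})+c_w(M_{a_{-1/2}}+M_{a_{-3/2}}).
\]
Each bracket consists of consecutive points of a line, because $sa_{-1/2}=a_{1/2}-\delta-\eta$. No other line passes through these points. The $s_0$-term is $c_wM_{a_{-1/2}}$, and therefore $JX=X-C_{wa_{1/2}}$.

(2) For $p_r$ with $r\in\{0,1\}$, the terms of $X$ on the line $(i,j)$ are $M_{p_i}+M_{q_j}$ if $i\le r$, and $M_{q_j}+M_{v_{ji}}$ if $i>r$. The $s_0$-term is $\sum_{i\le r}M_{q_i}$. Hence $JX=X-C_{p_r}+rC_{q_2}$. This settles $r=0$. For $r=1$ we have $p_1^\sharp=q_2$, so Lemma \ref{lem:odd} supplies the bound $m_{q_2}\le1$.

For $u_{02}$, the terms of $X$ on the lines $(0,2)$, $(0,1)$, $(1,0)$, $(2,1)$, $(2,0)$ are, respectively,
\begin{gather*}
M_{u_{02}}+M_{p_0},\qquad M_{p_0}+M_{q_1},\qquad M_{q_0}+M_{v_{01}},\qquad M_{q_1}+M_{v_{12}},\\
(M_{q_0}+M_{v_{02}})+(M_{v_{02}}+M_{z_{02}}).
\end{gather*}
There are none on the line $(1,2)$, and the $s_0$-term is $M_{q_0}+M_{v_{02}}$. Hence $JX=X-C_{u_{02}}$.
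\end{proof}

\subsection{The block of the weight $0$}
Here $B=\bigcup_i\Z\beta_i$. For $k\ne0$ we have $A(k\beta_i)=\{\beta_i\}$. The element $C_{k\beta_i}$ equals $\sum_{j\le i}M_{k\beta_j}$ if $k>0$, and $\sum_{j\ge i}M_{k\beta_j}$ if $k<0$. Put $C_{-\beta_7}=0$.

\begin{thm}\label{thm:zero}
For $1\le i\le6$ and $k\in\Z\setminus\{0,1\}$ we have
\[
T_{k\beta_i}=C_{k\beta_i}+C_{(k-1)\beta_i},\qquad T_0=C_0+C_{-\beta_1},\qquad T_{\beta_i}=C_{\beta_i}+C_0+C_{-\beta_{i+1}} .
\]
\end{thm}

\begin{proof}
The first two right sides satisfy $JX=X-C_\la$, and the third satisfies $JX=iC_0+C_{-\beta_{i+1}}$. By Corollary \ref{cor:test}, it suffices to show that the coefficient $m$ of $C_0$ in $T_{\beta_i}$ is $1$. By \eqref{eq:J},
\[
(JT_{\beta_i})[-1]=(m-1)C_{-\beta_1}+C_{-\beta_{i+1}} .
\]
So $m>1$ would force $C_{-\beta_1}$ to occur in $T_{\beta_i}$.

By Lemma \ref{lem:low}, each of the six elements $C_0,C_{-\beta_2},\dots,C_{-\beta_6}$ is the lowest part of some $T_\nu$ with $\nu\in B$. The first two formulas leave only the six candidates $\nu=\beta_1,\dots,\beta_6$. So every $T_{\beta_i}$ has one of these elements as its lowest part, and none involves $C_{-\beta_1}$.
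\end{proof}

Theorems \ref{thm:blocks}(1), \ref{thm:main}, \ref{thm:exc} and \ref{thm:zero} cover every non-integral weight. By (F1), they give all composition multiplicities of the non-integral Verma modules, and hence the irreducible characters.

\appendix
\section{Comparison with the earlier tables}\label{app}

We refer to the arXiv version of \cite{CCL} of December 2020. Its antidominant weights ${}_\ell\la_k$, ${}_\ell\mu_k$, ${}_\ell\nu_k$ are our weights $a_k$, up to a shift of the index. Expanding the $C_\mu$ recovers, for example, its Theorems 6.3, 6.4, 6.6 and 8.2(3), (8), (9).

By Proposition \ref{prop:sum}, $JT_\la$ is a finite sum. Therefore \emph{the alternating sum of the multiplicities $(T_\la:M_\mu)$ along any line is zero}. The following entries of \cite{CCL} fail this test. They illustrate three kinds of discrepancy, and the list is not exhaustive.

\begin{enumerate}
\item Theorem 6.5(3) states that $T_{{}_\ell\mu_1}=M_{{}_\ell\mu_1}+M_{{}_\ell\mu_0}$. The second line through ${}_\ell\mu_0$ then carries a single term. Theorem \ref{thm:main} includes $M_{{}_\ell\mu_{-1}}$, whose presence is also required by \cite[Proposition 2.3(5)]{CCL}.

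\item Theorem 7.3(4), for $\ell>2$ and $w=s_{\epsilon_2}s_{\epsilon_1}$, has $4$, $3$ and $4$ terms in three consecutive levels, of which only the middle one is singular. Summing over all lines gives $4-2\cdot3+4\ne0$. The missing term is our $C_{w'a_k}$, which gives the antidominant Verma module of the middle level multiplicity $2$.

\item Theorem 8.2(5), for $\ell=1$, $k=2$ and $w$ the identity, gives $M_{a_2}+M_{a_1}+M_{a_0}$. The line $\Lambda_{-1}$ then carries a single term. The levels $1,0,-1$ are all singular, and Theorem \ref{thm:main} gives $T_{a_2}=M_{a_2}+M_{a_1}+M_{a_0}+M_{a_{-1}}+M_{a_{-2}}$.
\end{enumerate}

\end{document}
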